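\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Ss}{\mathbf{S}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Cb}{\mathcal{C}_b^\infty}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}
\newtheorem*{thmJX}{Theorem A}
\newtheorem*{thmK}{Theorem B}

\begin{document}

\title{Refined asymptotics for singular metrics with constant $Q$-curvature of real order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study conformally flat metrics with an isolated singularity whose $Q$-curvature of order $2\sigma<n$ is a positive constant. For $\sigma=2$, Ratzkin showed that such a metric agrees with a deformed Delaunay metric up to a relative error $\Oo(|x|^\beta)$ with $\beta>1$. We show that one can take $\beta>2$, which determines the optimal remainder in his expansion. We also prove the expansion for every integer $\sigma$, for every real $\sigma\le 3$, and whenever $n-2\sigma<6$. This covers all orders when $2\le n\le12$. Along the way we classify the global singular solutions for the nonintegral orders $\sigma>1$ in this range. The first angular correction is identified with no restriction on $\sigma$.
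\end{abstract}

\section{Introduction}

Let $n\ge2$ and $0<\sigma<n/2$, and put
$$\mu=\frac{n-2\sigma}{2},\qquad \nu=\frac{n+2\sigma}{2},\qquad p=\frac{\nu}{\mu}.$$
The $Q$-curvature of order $2\sigma$ of the metric $g=u^{2/\mu}|dx|^2$ is a positive multiple of $u^{-p}(-\Delta)^\sigma u$. It is the scalar curvature when $\sigma=1$ and Branson's $Q$-curvature when $\sigma=2$. Up to scaling, it is a positive constant precisely when
\begin{equation}\label{pde}
(-\Delta)^\sigma u=u^p .
\end{equation}

Following Jin and Xiong \cite{JX}, we treat all orders at once by means of the Riesz potential $I=(-\Delta)^{-\sigma}$. A {\bf local solution} in a ball $\B$ centered at $0$ is a positive function $u\in \mathcal{C}(\B\setminus\{0\})\cap L^p(\B)$ such that
\begin{equation}\label{inteq}
u=I(u^p\mathbf{1}_{\B})+h\quad\text{in }\B\setminus\{0\},
\end{equation}
where $h$ is smooth and positive and $(-\Delta)^\sigma h=0$ in $\B$. If $\sigma\notin\Z$ we also require that $h\in W^{2[\sigma],1}_{loc}(\R^n)$ be positive on $\R^n$, with $|\nabla^kh|/(1+|x|^{n+2\sigma-k})$ integrable for $k\le2[\sigma]$. If $\sigma\in\Z$, every positive solution of \eqref{pde} in a punctured ball with $(-\Delta)^ku\ge0$ for $1\le k<\sigma$ is a local solution in a smaller ball \cite[Section 2]{JX}.

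A {\bf global solution} is a positive continuous solution of $u=I(u^p)$ on $\R^n\setminus\{0\}$. We call a solution {\bf singular} if it is unbounded near $0$. In cylindrical coordinates we write
$$v(t,\theta)=e^{-\mu t}u(e^{-t}\theta),$$
and we let $\bar v(t)$ be the average of $v(t,\cdot)$ over $\Ss^{n-1}$. A {\bf Delaunay solution} is a periodic, possibly constant, function $v_*(t)$ which corresponds to a global solution. We start from the following results of \cite{JX}.

\begin{thmJX}
A local solution either extends smoothly across $0$, or satisfies
\begin{equation}\label{JXbounds}
0<c\le v\le C\quad\text{for large }t,\qquad v=\bar v+\Oo(e^{-t}).
\end{equation}
Moreover, nonconstant Delaunay solutions exist for all $n$ and $\sigma$.
\end{thmJX}

\subsection{Earlier work}

For $\sigma=1$, Caffarelli, Gidas and Spruck \cite{CGS} proved convergence to a Delaunay solution. Korevaar, Mazzeo, Pacard and Schoen \cite{KMPS} found the next term, and Han, Li and Li \cite{HLL} continued the expansion to all orders. For $\sigma=2$, Frank and K\"onig \cite{FK} classified the global solutions. Ratzkin \cite[Theorem 1]{R} (see also Andrade and do \'O \cite{AdO}) then showed that a singular solution with $-\Delta u>0$ satisfies
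\begin{equation}\label{expansion}
v(t,\theta)=v_*(t)+e^{-t}\langle\theta,a\rangle\bigl(\mu v_*(t)-\dot v_*(t)\bigr)+\Oo(e^{-\beta t})
\end{equation}
for a Delaunay solution $v_*$, a vector $a\in\R^n$ and some $\beta>1$. The sign condition cannot be dropped \cite{WYY,HLP}.

For other orders the global classification is very recent. Andrade, DelaTorre, do \'O, Ratzkin and Wei \cite{ADORW} treated $\sigma<1$ close to $1$. Jin, Liao and Xiong \cite{JLX} proved the classification, and convergence of local solutions at some exponential rate, for $\sigma=1/2$; see also \cite{Bogo}. A sequel announced in \cite{JLX} extends their results to $0<\sigma<1$. K\"onig \cite{K} proved classification and nondegeneracy for all integers $\sigma$, and left the local asymptotics for future work. As far as we know, \eqref{expansion} has been proved only for $\sigma=1,2$, and the classification, which is posed as a question in \cite{JX}, is open for every nonintegral $\sigma>1$.

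\subsection{Main results}

A special conformal transformation carries $v_*$ to the deformed solution
\begin{equation}\label{deformed}
v_{*,a}(t,\theta)=|\theta-e^{-t}a|^{-\mu}\,v_*\bigl(t+\log|\theta-e^{-t}a|\bigr).
\end{equation}

\begin{thm}\label{main}
Let $u$ be a singular local solution.
\begin{enumerate}
\item[(i)] Suppose that $\sigma\in\Z$, or $\sigma\le3$, or $n-2\sigma<6$. Then \eqref{expansion} holds for some Delaunay solution $v_*$, some $a\in\R^n$ and some $\beta>1$.
\item[(ii)] Suppose that $n+2\sigma>4$, and that $\sigma\le3$ or $n-2\sigma<4$. Then
$$v=v_{*,a}+\Oo(e^{-\beta't})\quad\text{for some }\beta'>2 .$$
Consequently \eqref{expansion} holds with $\beta=2$, and if $a\neq0$ it holds with no larger $\beta$.
\end{enumerate}
\end{thm}

For nonintegral orders this requires the following classification.

\begin{thm}\label{classification}
Suppose that $\sigma\le3$ or $n-2\sigma<6$. Then every singular global solution is a Delaunay solution, and is even after a translation in $t$. The energy $\Ha$ defined in \eqref{ham} is a bijection from the set of Delaunay solutions modulo translations onto $[\Ha(v_{cyl}),0)$, where $v_{cyl}$ is the constant solution.
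\end{thm}

The angular part of the expansion holds in all cases.

\begin{thm}\label{angular}
For every $\sigma\in(0,n/2)$ and every singular local solution there are $a\in\R^n$ and $\beta>1$ such that
$$v(t,\theta)=\bar v(t)+e^{-t}\langle\theta,a\rangle\bigl(\mu\bar v(t)-\dot{\bar v}(t)\bigr)+\Oo(e^{-\beta t}).$$
\end{thm}

\begin{rmk}
When $\sigma>3$ is not an integer and $n-2\sigma\ge6$ we prove only Theorem \ref{angular}. We do not know whether $\bar v$ is asymptotically periodic in that case. For $\sigma=1$ we make no claim of novelty.
\end{rmk}

In the fourth order setting of \cite{R}, Theorem \ref{main} has the following geometric form.

\begin{cor}
Let $n\ge5$ and let $g=u^{\frac{4}{n-4}}|dx|^2$ have constant positive $Q$-curvature and nonnegative scalar curvature on a punctured ball. Either $g$ extends smoothly across $0$, or there are a M\"obius transformation $\Phi$ fixing $0$, a Delaunay metric $g_*$ and $\beta'>2$ such that $\Phi^*g=(1+\Oo(|x|^{\beta'}))g_*$.
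\end{cor}

\begin{proof}
The scalar curvature condition says that $u^{\frac{n-2}{n-4}}$ is superharmonic, so $-\Delta u\ge0$. Hence a multiple of $u$ is a local solution. Apply Theorem \ref{main}(ii), and let $\Phi$ undo the deformation \eqref{deformed}.
\end{proof}

We now describe the proofs and their sources. The main new ingredient is a sign inequality for the symbol of the operator on suitable vertical lines (Lemma \ref{phase}). It shows that the linearized equation has a two-dimensional space of solutions of moderate growth for every positive potential with $|\dot V|\le2\sigma V$. No extension problem is needed. The multiplier is that of Popov's criterion in control theory, in its version for time-dependent gains \cite{NT}. R.~A.~Smith \cite{Sm} used frequency inequalities to reduce dynamics to a plane, and monotonicity of the potential plays a related role in \cite{FLS}.

From this linear statement we reach Theorem \ref{classification} by the Hamiltonian scheme of Jin, Liao and Xiong \cite{JLX}. For the remaining integer orders we use K\"onig's theorems, and we add a weighted estimate to his test function argument in order to exclude indicial roots in $(0,1]$. As in \cite{KMPS,K}, the nonradial modes are compared with the Jacobi fields generated by translations. For the modes of degree one we use an oscillation argument of the kind familiar from renewal theory.

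Section \ref{prelim} collects the basic identities and estimates, and Section \ref{linear} contains the linear theory. We prove Theorem \ref{classification} in Section \ref{global} and the convergence of $\bar v$ in Section \ref{simple}. Theorems \ref{angular} and \ref{main} are proved in Section \ref{refined}.

\section{Preliminaries}\label{prelim}

We write $\Cb$ for the smooth functions with bounded derivatives of every order $k\ge0$. We write $f\simeq g$ if $f/g$ lies between two positive constants. Bounds $\Oo(e^{-\kappa t})$ refer to $t\to+\infty$; for bounded functions they then hold on the whole line.

We use the following consequence of interpolation without comment. If $f\in\Cb$ is $\Oo(e^{-\kappa t})$, even just in $L^2(\Ss^{n-1})$, then $f$ and all its derivatives are uniformly $\Oo(e^{-\kappa't})$ for each $\kappa'<\kappa$.

\subsection{The equation on the cylinder}

Define $\G$ by $I(|x|^{-\nu}F)=|x|^{-\mu}\G F$. On spherical harmonics of degree $\ell$ it acts by convolution in $t$ with a kernel $K_\ell$. The formula for Fourier transforms of homogeneous functions \cite[Chapter IV]{SW} gives $\int K_\ell(t)e^{-zt}dt=1/\Theta_\ell(z)$ for $|\re z|<\mu+\ell$, where
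\begin{equation}\label{symbol}
\Theta_\ell(z)=4^\sigma\,
\frac{\Gamma(\frac{\nu+\ell+z}{2})\,\Gamma(\frac{\nu+\ell-z}{2})}
{\Gamma(\frac{\mu+\ell+z}{2})\,\Gamma(\frac{\mu+\ell-z}{2})}.
\end{equation}
By Euler's beta integral,
$$K_\ell(t)=\int_0^\infty k_\ell(s)k_\ell(s+|t|)\,ds,\qquad
k_\ell(s)=\frac{2^{1-\sigma}}{\Gamma(\sigma)}e^{-(\mu+\ell)s}(1-e^{-2s})^{\sigma-1}.$$
Thus $K_\ell$ is even and integrable, and $K_\ell\ge ce^{-(\mu+\ell)|t|}$, with a matching upper bound for $|t|\ge1$. Moreover
\begin{equation}\label{Kmono}
K_{\ell+1}(t)<e^{-|t|}K_\ell(t)\qquad(t\ne0).
\end{equation}
In particular, if $F$ contains only harmonics of degree at least $\ell$, then
\begin{equation}\label{L2bound}
\|\G F\|_{L^2(\Ss^{n-1})}\le K_\ell*\|F\|_{L^2(\Ss^{n-1})}.
\end{equation}
Formula \eqref{symbol} also gives $(\mu\pm z)\Theta_1(z\pm1)=(\nu\pm z)\Theta_0(z)$. Hence
\begin{equation}\label{intertwine}
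e^{\pm t}(\mu\pm\partial_t)(K_0*f)=K_1*\bigl(e^{\pm t}(\nu f\pm\dot f)\bigr),\qquad f\in\Cb(\R).
\end{equation}

\subsection{Symmetries and global solutions}

The equation $u=I(u^p)$ is invariant under translations and under the Kelvin transforms
$$u_{x,\lambda}(y)=\Bigl(\frac{\lambda}{|y-x|}\Bigr)^{2\mu}u(y^*),\qquad y^*=x+\frac{\lambda^2(y-x)}{|y-x|^2}.$$
Conjugating translation by $a$ with inversion in the unit sphere turns $v_*$ into $v_{*,a}$. So $v_{*,a}$ corresponds to a solution of \eqref{inteq} in a small ball, with $h$ smooth.

We use the interior regularity theory for Riesz potentials \cite[Section 2.1]{JLiX} in the following form. Suppose $f\ge0$, and suppose that on a unit ball $u=If+h$, $f=\lambda u^p$, $0\le\lambda\le C$ and $c\le u\le C$. Then all derivatives of $u$ on the concentric half ball are bounded in terms of $c$, $C$ and the $\mathcal C^k$ norms of $h$.

The radial symmetry in the next lemma is due to Chen, Li and Ou \cite{CLO}. We include the moving spheres argument (compare \cite{Li}) because we need the gradient bound.

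\begin{lemma}\label{spheres}
A singular global solution is radial and satisfies $|\dot v|\le\mu v$.
\end{lemma}

\begin{proof}
Fix $x\ne0$ and $\lambda_0<|x|$. For $\lambda\le\lambda_0$ the function $w_\lambda=u_{x,\lambda}-u$ satisfies, in $\B_\lambda(x)$,
$$w_\lambda(y)=c_{n,\sigma}\int_{\B_\lambda(x)}\Bigl(\frac1{|y-z|^{2\mu}}-\frac{\lambda^{2\mu}}{|y-x|^{2\mu}|y^*-z|^{2\mu}}\Bigr)(u_{x,\lambda}^p-u^p)(z)\,dz,$$
and the kernel is positive. Let $\Omega_\lambda\subset\B_\lambda(x)$ be the set where $w_\lambda<0$. Since $u$ is bounded on $\B_{\lambda_0}(x)$, the negative part of $w_\lambda$ is bounded and satisfies $\sup w_\lambda^-\le C|\Omega_\lambda|^{2\sigma/n}\sup w_\lambda^-$. So $\Omega_\lambda$ is empty whenever its measure is small, and in particular for small $\lambda$.

The function $w_\lambda$ is unbounded, so $w_\lambda\ge0$ implies $w_\lambda>0$. In that case $|\Omega_{\lambda'}|\to0$ as $\lambda'\to\lambda$. The condition $w_\lambda\ge0$ is therefore open and closed, and it holds for all $\lambda<|x|$.

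Differentiating at $\partial\B_\lambda(x)$ gives $\langle y-x,\nabla u(y)\rangle+\mu u(y)\ge0$ whenever $|y-x|<|x|$. For fixed $y$ this is the half-space $\langle x,y\rangle>|y|^2/2$. Hence $\nabla u(y)$ is parallel to $y$ and $-2\mu u\le\langle y,\nabla u\rangle\le0$, which is the claim.
\end{proof}

Let $\mathcal S$ be the set of smooth nonnegative solutions of $v=K_0*v^p$ with $|\dot v|\le\mu v$, and let $\D=\{v\in\mathcal S:\inf v>0\}$. The only constant in $\D$ is $v_{cyl}=\Theta_0(0)^{1/(p-1)}$.

\subsection{A priori estimates}

\begin{lemma}\label{compact}
The set $\mathcal S$ is bounded in $\Cb$, and compact for locally uniform convergence. If $v\in\D$ and $V=pv^{p-1}$, then
\begin{equation}\label{psi}
\psi_\pm=e^{\pm t}(\mu v\pm\dot v)\quad\text{satisfy}\quad\psi_\pm=K_1*(V\psi_\pm)>0 .
\end{equation}
\end{lemma}

\begin{proof}
A nonzero $v\in\mathcal S$ is positive, and $v(s)\ge v(t)e^{-\mu|t-s|}$. Inserting this in the equation gives $v(t)\ge cv(t)^p$, a universal upper bound. Interior regularity applied to $v(\cdot+t)/v(t)$ bounds all derivatives, and compactness follows. The identity in \eqref{psi} is \eqref{intertwine}. It implies $\psi_\pm>0$, because $\psi_\pm\ge0$ and $v$ is not an exponential.
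\end{proof}

\begin{lemma}\label{extension}
Let $u$ solve \eqref{inteq} with $h$ smooth near $0$, and let $v\simeq1$ for large $t$. Then there is $F\in\Cb(\R\times\Ss^{n-1})$ such that $v=\G F$ for large $t$ and $F=v^p+\Oo(e^{-\nu t})$.
\end{lemma}

\begin{proof}
By interior regularity and scaling, all derivatives of $v$ are bounded for large $t$. Let $\zeta$ be a cutoff with small support which equals $1$ near $0$. Near the origin $u-I(\zeta u^p)$ agrees with some $h_1\in\mathcal C_c^\infty(\R^n)$. The function $f=(-\Delta)^\sigma h_1$ is smooth, and $|\nabla^kf|\le C_k(1+|x|)^{-2\nu-k}$. Take $F=|x|^\nu(\zeta u^p+f)$.
\end{proof}

From now on we replace a singular local solution $v$ by $\G F\in\Cb(\R\times\Ss^{n-1})$. By \eqref{JXbounds} and Taylor's theorem,
\begin{equation}\label{average}
\begin{gathered}
\bar v=K_0*\bar F,\qquad \bar F=\bar v^p+\Oo(e^{-2t}+e^{-\nu t}),\\
F-\bar F=p\bar v^{p-1}(v-\bar v)+\Oo(e^{-2t}+e^{-\nu t}).
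\end{gathered}
\end{equation}
Every limit of translates $\bar v(\cdot+\tau_k)$ with $\tau_k\to\infty$ is therefore a singular global solution, and it lies in $\D$ by Lemma \ref{spheres}. The strict inequality in \eqref{psi} then gives
\begin{equation}\label{strict}
\mu\bar v\pm\dot{\bar v}\ge c>0\quad\text{for large }t.
\end{equation}

\section{Linear analysis}\label{linear}

\subsection{Definitions}

Put $\mu_\ell=\mu+\ell$ and $\delta_\ell=\mu_\ell+2\min\{1,\sigma\}$. In the strip $|\re z|<\delta_\ell$ we have
$$\Theta_\ell(z)=(\mu_\ell^2-z^2)\widetilde\Theta_\ell(z),$$
where $\widetilde\Theta_\ell$ is holomorphic and has no zeros. By Stirling's formula, $|\widetilde\Theta_\ell|\simeq(1+|z|)^{2\sigma-2}$ on closed substrips. Let $W^s_\delta=e^{\delta t}W^{s,2}(\R)$, and for $0<\delta<\delta_\ell$ let
$$X^s_\delta=W^s_\delta+W^s_{-\delta}=\cosh(\delta t)\,W^{s,2}(\R),\qquad Y^s_\delta=W^s_\delta\cap W^s_{-\delta}.$$

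The Fourier multipliers $\Theta_\ell(\pm\delta+i\xi)$ define operators $W^{s+2\sigma}_{\pm\delta}\to W^s_{\pm\delta}$, which agree on intersections by Cauchy's theorem. We obtain one operator $P_\ell$ acting on all these spaces. It inverts convolution with $K_\ell$ when $\delta<\mu_\ell$. Since $\Theta_\ell$ is even, $P_\ell$ is symmetric for the pairing of $X$ with $Y$.

In the same way $\widetilde\Theta_\ell$ defines an isomorphism $X^{s+2\sigma-2}_\delta\to X^s_\delta$. So $P_\ell$ has the same kernel in $X^s_\delta$ as $\mu_\ell^2-\partial_t^2$, and we have the regularity estimate
\begin{equation}\label{elliptic}
\|w\|_{X^{s+2\sigma}_\delta}\le C\bigl(\|P_\ell w\|_{X^s_\delta}+\|w\|_{X^0_\delta}\bigr),\qquad s\ge0 .
\end{equation}

Fix a smooth function $\chi$ with $\chi=0$ for $t\le0$ and $\chi=1$ for $t\ge1$. The identity
$$[P_\ell,\chi]w=(1-\chi)P_\ell(\chi w)-\chi P_\ell((1-\chi)w)$$
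shows that $[P_\ell,\chi]:X^{s+2\sigma}_\delta\to Y^s_\delta$ is bounded. It also shows that
$$\omega(w_1,w_2)=\int_\R w_2\,[P_\ell,\chi]w_1\,dt$$
is a bounded antisymmetric form on $X^{2\sigma}_\delta$. This form replaces the Wronskian.

\begin{defn}
A weight $\delta$ is {\bf admissible} for $\ell$ if $\max\{1,\mu_\ell\}<\delta<\delta_\ell$ and one of the following holds:
\begin{itemize}
\item $\sigma\le1$ and $\delta>\mu_\ell+\sigma$;
\item $\sigma>1$ and $\min\{\sigma,\delta\}\le3$.
\end{itemize}
\end{defn}

Under the hypothesis of Theorem \ref{classification} there is an admissible weight for $\ell=0$. Under the hypothesis of Theorem \ref{main}(ii) each of $\ell=0,1$ has an admissible weight larger than $2$.

\subsection{The symbol on a vertical line}

\begin{lemma}\label{phase}
If $\delta$ is admissible for $\ell$, then there is $\gamma>\sigma$ such that
$$\re\bigl[(\gamma-i\xi)\,\Theta_\ell(\delta+i\xi)\bigr]\le0\quad\text{for all }\xi\in\R .$$
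\end{lemma}

\begin{proof}
It suffices to consider $\xi>0$. For $x>0$ let $A(x)=\operatorname{Im}\log\Gamma(x+i\xi/2)$. Then
$$A'(x)=\sum_{k\ge0}\frac{\xi/2}{(x+k)^2+\xi^2/4},$$
so $A$ is increasing and concave. The function $\vartheta(x)=A(x+1)-A(x)=\arg(x+i\xi/2)$ is decreasing, with values in $(0,\pi/2)$.

Write $\delta=\mu_\ell+2b$, so that $0<b<\min\{1,\sigma\}$. Using $\Gamma(1-b-i\xi/2)=-(b+i\xi/2)\Gamma(-b-i\xi/2)$ in \eqref{symbol}, we find that $-(\gamma-i\xi)\Theta_\ell(\delta+i\xi)$ has argument
$$\phi=\vartheta(b)-\vartheta(\gamma/2)+A(\delta-b+\sigma)-A(\delta-b)+A(1-b)-A(\sigma-b).$$
We must arrange that $|\phi|\le\pi/2$.

If $\sigma\le1$, take $\gamma=2b>\sigma$. Then $\phi\ge0$. Since $\delta>1$, concavity gives
$$\phi\le A(1-b+\sigma)-A(\sigma-b)=\vartheta(\sigma-b)<\pi/2 .$$

If $\sigma>1$, take $\gamma=2(\delta-b+\sigma-1)=\delta+\mu_\ell+2\sigma-2>\sigma$. Then $\phi=\vartheta(b)-D$, where
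$$D=A(\sigma-b)+A(\delta-b)-A(1-b)-A(\sigma+\delta-1-b).$$
Concavity gives $D\ge0$, so $\phi<\pi/2$. Monotonicity gives
$$D\le A(\min\{\sigma,\delta\}-b)-A(1-b)\le\vartheta(1-b)+\vartheta(2-b)<\frac\pi2+\vartheta(b),$$
so $\phi>-\pi/2$.
\end{proof}

\subsection{Mapping properties of the linearized operator}

\begin{prop}\label{mapping}
Let $\delta$ be admissible for $\ell$, let $\delta<\delta'<\delta_\ell$, and let $s\ge1$. Suppose that $V\in\Cb(\R)$ satisfies $\inf V>0$ and $|\dot V|\le2\sigma V$, and put $L=P_\ell-V$.
\begin{enumerate}
\item[(a)] The operators $L:W^{s+2\sigma}_{\pm\delta}\to W^s_{\pm\delta}$ are isomorphisms.
\item[(b)] For $w\in X^{s+2\sigma}_\delta$ we have $\|w\|_{X^{s+2\sigma}_\delta}\le C(\|Lw\|_{X^s_\delta}+\|w\|_{X^0_{\delta'}})$. The constant depends on $V$ only through a lower bound for $V$ and upper bounds for its $\mathcal C^k$ norms.
\item[(c)] The space $E_\ell(V)=\{w\in X^0_\delta:Lw=0\}$ has dimension two, and $\omega$ is nondegenerate on it.
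\end{enumerate}
\end{prop}

\begin{proof}
(a) By reflection it is enough to treat $+\delta$. Let $y=e^{-\delta t}w$ and $f=e^{-\delta t}Lw=\Theta_\ell(\delta+\partial_t)y-Vy$. Multiply by $\gamma y+\dot y$ and integrate. By Plancherel's theorem and Lemma \ref{phase}, the contribution of $\Theta_\ell$ is nonpositive. Therefore
$$(\gamma-\sigma)\inf V\int y^2\le\int\bigl(\gamma V-\tfrac12\dot V\bigr)y^2\le\int(\dot f-\gamma f)\,y ,$$
so $\|y\|_{L^2}\le C\|f\|_{W^{1,2}}$. Since $|\Theta_\ell(\delta+i\xi)|\simeq(1+|\xi|)^{2\sigma}$, interpolation gives $\|y\|_{W^{s+2\sigma,2}}\le C\|f\|_{W^{s,2}}$. The same estimate holds for $\lambda V$, locally uniformly in $\lambda\in(0,1]$. The operator $P_\ell-\lambda V$ is invertible for small $\lambda\ge0$, so the method of continuity proves (a).

(b) Apply (a) with weight $\delta$ to $L(\chi w)=\chi Lw+[P_\ell,\chi]w$, and with weight $-\delta$ to $L((1-\chi)w)$. Then use
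$$\|[P_\ell,\chi]w\|_{Y^s_\delta}\le C\|[P_\ell,\chi]w\|_{Y^s_{\delta'}}\le C\|w\|_{X^{s+2\sigma}_{\delta'}}.$$
By \eqref{elliptic} and interpolation, the last norm is at most $C(\|Lw\|_{X^s_{\delta'}}+\|w\|_{X^0_{\delta'}})$.

(c) By \eqref{elliptic}, $E_\ell(V)$ lies in every $X^s_\delta$. By (a), the operators $P_\ell-\lambda V:X^{s+2\sigma}_\delta\to X^s_\delta$ are surjective for $0\le\lambda\le1$. The dimension of their kernel is therefore independent of $\lambda$. At $\lambda=0$ the kernel is spanned by $e^{\pm\mu_\ell t}$.

Now let $0\neq w_2\in E_\ell(V)$, and choose $f\in\mathcal C_c^\infty$ with $\int fw_2\ne0$. Solve $Lw_\pm=f$ in $W^{s+2\sigma}_{\pm\delta}$. Then $w_1=w_+-w_-$ lies in $E_\ell(V)$, and
$$\chi w_1-w_+=-(1-\chi)w_+-\chi w_-\in Y^{s+2\sigma}_\delta .$$
By symmetry of $L$ we obtain $\omega(w_1,w_2)=\int w_2L(\chi w_1)=\int w_2f\ne0$.
\end{proof}

\subsection{Indicial roots for integer orders}

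For large integer orders there may be no admissible weight, and we use the following substitute. The idea of a test function built from translates of $K_0$ is taken from \cite[Section 3]{K}, where it is applied to bounded solutions. The weighted estimate \eqref{weighted} allows us to go beyond the growth rate $e^{|t|}$.

\begin{prop}\label{gap}
Let $\sigma\in\Z$ and $\mu>1$. There is $\beta>1$ with the following property. For every smooth bounded $V>0$, the solutions of $P_0w=Vw$ with $|w|\le Ce^{\beta|t|}$ form a space of dimension at most two.
\end{prop}

\begin{proof}
Here $\Theta_0(z)=\prod_{j=0}^{\sigma-1}((\mu+2j)^2-z^2)$, and
$$\Theta_0(1+i\xi)=\Theta_1(i\xi)\,\frac{\mu-1-i\xi}{\nu-1-i\xi}$$
has real part at least $c(1+\xi^2)^\sigma$. So we can fix $1<\beta<\delta<\mu$ such that
\begin{equation}\label{accretive}
\re\Theta_0(\pm\delta+i\xi)\ge c(1+\xi^2)^\sigma .
\end{equation}

Suppose there are three independent solutions. Their Wronskian is not identically zero, for otherwise they would be dependent on some interval and hence everywhere. After a translation, some combination $w$ of them satisfies $w(0)=\dot w(0)=0$ and $\ddot w(0)=1$. The zeros of $w$ are isolated, by uniqueness for the ODE. Also $w=K_0*(Vw)$, because $\beta<\mu$.

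Let $t_1<\dots<t_k$ be the points of $[-N,N]$ at which $w$ changes sign. None of them is $0$. Define
$$\phi_N(t)=\det\begin{pmatrix}K_0(t)&K_0(t-t_j)\\K_0(t_i)&K_0(t_i-t_j)\end{pmatrix}\Big/\det\bigl(K_0(t_i-t_j)\bigr).$$
The denominator is positive, since $K_0$ has positive Fourier transform. We have $\phi_N=K_0+\sum c_jK_0(\cdot-t_j)$ and $\phi_N(t_j)=0$. In particular
$$\int Vw\phi_N=w(0)+\sum c_jw(t_j)=0 .$$
Since $K_0$ is a convolution of exponential kernels, $\det(K_0(x_i-y_j))\ge0$ for all increasing sequences $(x_i)$ and $(y_j)$ \cite{Sch}. Sorting rows and columns shows that $w\phi_N\ge0$ on $[-N,N]$.

The distribution $P_0\phi_N$ consists of a unit mass at $0$ and point masses at zeros of $\phi_N$. Pairing it with $e^{\mp2\delta t}\phi_N$ and using \eqref{accretive} gives
\begin{equation}\label{weighted}
c\|\phi_N\|^2_{W^\sigma_{\pm\delta}}\le\phi_N(0)\le C\|\phi_N\|_{W^\sigma_{\pm\delta}} .
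\end{equation}
A subsequence therefore converges weakly in $Y^\sigma_\delta$ to some $\phi$. As $Vw\in X^0_\delta$, we get $\int Vw\phi=0$. We also have $w\phi\ge0$, so $\phi=0$. This is impossible, because $P_0\phi$ is a unit mass near $0$.
\end{proof}

\section{Classification of global solutions}\label{global}

In this section $\delta$ is any admissible weight for $\ell=0$, and $\delta<\delta'<\delta_0$. We write $P=P_0$, $y^\tau=y(\cdot+\tau)$ and $E_v=E_0(pv^{p-1})$. The norm $\|\cdot\|$ and orthogonality refer to the Hilbert space $X^0_{\delta'}$. On bounded subsets of $\Cb$, locally uniform convergence is the same as convergence in any $X^s_{\delta'}$. The outline of the argument follows \cite{JLX}.

\subsection{The energy}

Put $\mathcal N(y)=Py-y^p$ and
\begin{equation}\label{ham}
\Ha(y)=\frac12\int y\bigl([P,\chi]\dot y-\dot\chi Py\bigr)\,dt+\frac1{p+1}\int\dot\chi\,y^{p+1}\,dt .
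\end{equation}
The operator $[P,\chi]\partial_t-\dot\chi P=P\chi\partial_t-\partial_t\chi P$ is symmetric and maps $X^{2\sigma+1}_{\delta'}$ to $Y^0_{\delta'}$. So $\Ha$ is continuous on the nonnegative functions in $X^{2\sigma+1}_{\delta'}$, and smooth near the positive ones. Its differential is
\begin{equation}\label{dH}
d\Ha_y(w)=\omega(\dot y,w)-\int\dot\chi\,\mathcal N(y)\,w\,dt .
\end{equation}
Taking $w=\dot y$ shows that $\Ha$ is translation invariant on $\mathcal S$. Since $\Ha(0)=0$, Lemma \ref{compact} implies that
\begin{equation}\label{proper}
\{v\in\mathcal S:|\Ha(v)|\ge c\}\ \text{is compact and uniformly positive for each }c>0 .
\end{equation}

At the constant solution, $\Ha(v_{cyl})=-\frac\sigma n v_{cyl}^{p+1}<0$ and $d\Ha=0$. Choose $\xi_0>0$ with $\Theta_0(i\xi_0)=p\Theta_0(0)$. By Proposition \ref{mapping}(c), $E_{v_{cyl}}$ is spanned by $\cos\xi_0t$ and $\sin\xi_0t$. For $0\ne w\in E_{v_{cyl}}$ the functions $w$ and $\dot w$ are independent, so
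\begin{equation}\label{hessian}
d^2\Ha_{v_{cyl}}(w,w)=\omega(\dot w,w)\ne0 .
\end{equation}

Let $\mathcal A=\{y\in\Cb(\R):\inf y>0,\ |\dot y|\le\mu y\}$. We call a subset of $\mathcal A$ {\bf uniform} if it is bounded in $\Cb$ and has a common positive lower bound.

\begin{lemma}\label{secant}
Let $y_k\ne z_k$ lie in a uniform set and converge to the same $v\in\D$. Put $d_k=\|y_k-z_k\|$, and suppose that $\|\mathcal N(y_k)-\mathcal N(z_k)\|_{X^s_\delta}=o(d_k)$ for every $s$. Then a subsequence of $(y_k-z_k)/d_k$ converges in every $X^s_{\delta'}$ to a unit vector $w\in E_v$. Along this subsequence:
\begin{enumerate}
\item[(a)] if $v$ is nonconstant and $w\perp\dot v$, then $|\Ha(y_k)-\Ha(z_k)|\simeq d_k$;
\item[(b)] if $z_k=v_{cyl}$, then $|\Ha(y_k)-\Ha(v_{cyl})|\simeq d_k^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\mathcal N(y_k)-\mathcal N(z_k)=(P-V_k)(y_k-z_k)$, where
$$V_k=p\int_0^1(\lambda y_k+(1-\lambda)z_k)^{p-1}d\lambda .$$
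The set $\mathcal A$ is convex and $(p-1)\mu=2\sigma$, so $|\dot V_k|\le2\sigma V_k$. By Proposition \ref{mapping}(b) the quotients are bounded in every $X^s_\delta$, and hence precompact in every $X^s_{\delta'}$. Any limit lies in $E_v$.

In case (a), $\dot v$ and $w$ form a basis of $E_v$, so $d\Ha_v(w)=\omega(\dot v,w)\ne0$. Case (b) follows from \eqref{hessian}.
\end{proof}

\subsection{Periodicity and continuation}

\begin{lemma}\label{rigid}
Let $y_k,z_k$ lie in a uniform subset of $\D$ and converge to the same nonconstant $v$. If $\Ha(y_k)=\Ha(z_k)$, then $y_k=z_k^{\tau_k}$ for large $k$, with $\tau_k\to0$. Moreover, every element of $\D$ is periodic.
\end{lemma}

\begin{proof}
After translations which tend to $0$, both $y_k-v$ and $z_k-v$ are orthogonal to $\dot v$. Lemma \ref{secant}(a) then forces $y_k=z_k$ for large $k$.

Now let $v\in\D$ be nonconstant. The closure of $\{v^\tau:\tau\in\R\}$ is compact, connected and uniform, and $\Ha$ is constant on it. It cannot contain $v_{cyl}$, which would be an isolated point by Lemma \ref{secant}(b). So a subsequence of the translates $v^{j}$, $j\in\mathbf N$, has a nonconstant limit. Applying the first assertion to consecutive terms of this subsequence produces a period of $v$.
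\end{proof}

\begin{lemma}\label{continuation}
Let $v\in\D$ be nonconstant, with period $T_0$. Then $v$ lies on a curve in $\D$, with continuously varying period, which is parametrized by $\Ha$ over an open interval. Every element of $E_v$ is the sum of a $T_0$-periodic function and a multiple of $t\dot v$.
\end{lemma}

\begin{proof}
Let $y_0=v(T_0\,\cdot)$ and fix a large $s$. Near $(y_0,T_0,0)$ consider the $\mathcal C^1$ map
$$\mathcal F(y,T,\lambda)=\Theta_0(T^{-1}\partial_t)y-y^p+\lambda\dot y_0$$
from $W^{s+2\sigma,2}(\R/\Z)\times\R^2$ to $W^{s,2}(\R/\Z)$. Its derivative at that point is Fredholm of index two. The identity $\int\dot y\,\mathcal F(y,T,0)=0$ shows that $\lambda=0$ at nearby zeros of $\mathcal F$, and also on the kernel of the derivative.

An element $(\eta,\tau,0)$ of this kernel gives the variation $\eta(t/T_0)-\tau t\dot v(t)/T_0$ of $y(t/T)$, and this variation lies in $E_v$. The resulting map from the kernel to $E_v$ is injective. Since $\dim E_v=2$, it is bijective and the derivative of $\mathcal F$ is onto.

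The zeros of $\mathcal F$ thus form a surface of positive periodic solutions with tangent plane $E_v$. They belong to $\D$ by Lemma \ref{spheres}. Finally, $d\Ha_v=\omega(\dot v,\cdot)$ is not identically zero on $E_v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
The function $\Ha$ attains its extreme values on $\mathcal S$. By \eqref{proper}, a nonzero extreme value is attained in $\D$. By Lemma \ref{continuation}, no nonconstant element of $\D$ is an extremum. Hence $\Ha\le0$ on $\mathcal S$, $\Ha<0$ on $\D$, and $v_{cyl}$ is the only minimizer.

Let $v$ be a singular global solution. Then $v\in\mathcal S$. Since $u\le C|x|^{-\mu}$, it is also a local solution, with $h=I(u^p\mathbf 1_{\R^n\setminus\B})$. By Theorem A some limit of its translates lies in $\D$. Thus $\Ha(v)<0$ and $v\in\D$. By Lemma \ref{rigid}, $v$ is a Delaunay solution.

For $H\in(\Ha(v_{cyl}),0)$ let $m(H)$ be the number of translation orbits of energy $H$. It is finite by \eqref{proper} and Lemma \ref{rigid}. By Lemma \ref{continuation} these orbits continue to distinct orbits at nearby energies. By \eqref{proper} and Lemma \ref{rigid} there are no others at those energies. So $m$ is constant, and $m\ge1$ by Theorem A.

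Suppose that $m\ge2$. Choose $y_k\ne z_k$ in $\D$, each with a maximum at $0$, such that $\Ha(y_k)=\Ha(z_k)\searrow\Ha(v_{cyl})$. Both sequences converge to $v_{cyl}$, and the equation gives $y_k(0),z_k(0)\ge v_{cyl}$. Let $a_k$, $b_k$, $d_k$ be the norms of $y_k-v_{cyl}$, $z_k-v_{cyl}$, $y_k-z_k$, and let $w=\cos\xi_0t/\|\cos\xi_0t\|$. All three differences have zero derivative at $0$. By Lemma \ref{secant}, after normalization they subconverge to $w$, $w$ and $\pm w$. Integrating $d\Ha$ along the segment from $z_k$ to $y_k$ gives
$$0=\pm\tfrac12(a_k+b_k)\,d_k\,\bigl(\omega(\dot w,w)+o(1)\bigr),$$
contrary to \eqref{hessian}. So $m=1$.

Finally, an even solution has the same energy as its reflection, and the same holds for any $v\in\D$. Indeed, on solutions \eqref{ham} does not depend on $\chi$: if $\chi$ is replaced by a compactly supported function it becomes $\int\chi\,\mathcal N(v)\dot v=0$. Reflecting $v$ amounts to replacing $\chi(t)$ by $1-\chi(-t)$. Hence $v(-t)$ is a translate of $v$, and $v$ is even about some point.
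\end{proof}

\subsection{Low Fourier modes}

\begin{lemma}\label{decay}
Assume the hypothesis of Theorem \ref{classification}. Let $v_*$ be a Delaunay solution, $V=pv_*^{p-1}$ and $\ell\in\{0,1\}$. Let $\delta$ be admissible for $\ell$, let $\alpha>\ell$, and let $\ell<\beta<\kappa<\delta$. If $w\in\Cb(\R)$ satisfies $w=\Oo(e^{-\alpha t})$ and $(P_\ell-V)w=\Oo(e^{-\kappa t})$, then $w=\Oo(e^{-\beta t})$.
\end{lemma}

\begin{proof}
We have described $E_0(V)$ above, and $E_1(V)$ is spanned by the functions $\psi_\pm$ of \eqref{psi}. In both cases the elements of $E_\ell(V)$ are bounded by $C(1+|t|)e^{\ell|t|}$, and no nonzero element is $\Oo(e^{-\alpha t})$.

Let $T$ be a period of $V$. Using a partition of unity, write $(P_\ell-V)w=\sum_{j\in\Z}f_j$, where $f_j$ is supported in $\{|t-jT|\le T\}$ and $\|f_j\|_{W^{1,2}}\le Ce^{-\beta jT}$. Solve $(P_\ell-V)w_j^\pm=f_j$ in $W^{1+2\sigma}_{\pm\delta}$. Then $w_j^+-w_j^-\in E_\ell(V)$. By periodicity of $V$,
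$$|w_j^\pm|\le Ce^{-\beta jT}e^{\pm\delta(t-jT)},\qquad
|w_j^+-w_j^-|\le Ce^{-\beta jT}(1+|t-jT|)e^{\ell|t-jT|}.$$
Estimate $w_j^-$ directly when $jT\le t$, and through $w_j^+$ when $jT>t$. This gives $\sum|w_j^-|\le Ce^{-\beta t}$ on $\R$. Then $w-\sum w_j^-$ lies in $E_\ell(V)$ and decays at an exponential rate greater than $\ell$, so it vanishes.
\end{proof}

\section{Simple convergence to a radial solution}\label{simple}

For the integer orders not covered by Theorem \ref{classification} we use \cite[Theorems 1.1 and 1.2]{K}, in the following form.

\begin{thmK}
Let $\sigma\in\Z$. The singular global solutions are the translates of a family of periodic functions $v_\epsilon$, $0<\epsilon\le v_{cyl}$, with $v_\epsilon(0)=\min v_\epsilon=\epsilon$. For $\epsilon<v_{cyl}$, both $v_\epsilon$ and its period are $\mathcal C^1$ in $\epsilon$, and the Jacobi fields of subexponential growth are spanned by $\dot v_\epsilon$ and $\partial_\epsilon v_\epsilon$. At the constant solution they are spanned by $\cos\xi_0t$ and $\sin\xi_0t$.
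\end{thmK}

\begin{thm}\label{radial}
Under the hypothesis of Theorem \ref{main}(i), there are a Delaunay solution $v_*$ and $\beta>1$ such that $\bar v=v_*+\Oo(e^{-\beta t})$.
\end{thm}

\begin{proof}
By \eqref{strict}, cutting off the logarithmic derivative of $\bar v$ produces $y\in\mathcal A$ with $y=\bar v$ for large $t$. The difference $y-\bar v$ lies in $W^s_{-\kappa}$ for all $s$ and all $\kappa>0$. Note that $1<\delta_0\le\nu$. Hence, by \eqref{average}, $\mathcal N(y)$ and its derivatives are $\Oo(e^{-\kappa t})$ whenever $1<\kappa<\min\{2,\delta_0\}$.

\medskip\noindent{\it Case 1: $\sigma\le3$ or $n-2\sigma<6$.}
We use the notation of Section \ref{global} and take $\kappa<\delta$. Then $\|\mathcal N(y^\tau)\|_{X^s_\delta}=\Oo(e^{-\kappa\tau})$. By \eqref{dH}, $\Ha(y^\tau)=H+\Oo(e^{-\kappa\tau})$ for some $H$. By Theorem \ref{classification}, all limits of $y^\tau$ are translates of a single Delaunay solution $z$.

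Suppose that $z$ is nonconstant. Let $d(\tau)=\min_r\|y^\tau-z^r\|$, attained at $r=r(\tau)$. At the minimum, $y^\tau-z^r\perp\dot z^r$. If $e^{\kappa\tau}d(\tau)$ were unbounded, Lemma \ref{secant}(a) would contradict the estimate for $\Ha(y^\tau)$. So $d(\tau)=\Oo(e^{-\kappa\tau})$.

It follows that $\|z^{r(j+1)}-z^{r(j)+1}\|=\Oo(e^{-\kappa j})$. The orbit of $z$ is an embedded circle, so $r(j)-j$ converges modulo the period, at the rate $e^{-\kappa j}$, to some $T$. Hence $y-z^T$ is $\Oo(e^{-\kappa j})$ in $L^2(j,j+1)$. Interpolation gives the claim for any $\beta<\kappa$.

If $z=v_{cyl}$, Lemma \ref{secant}(b) shows in the same way that $\|y^\tau-v_{cyl}\|=\Oo(e^{-\kappa\tau/2})$. Then $(P-pv_{cyl}^{p-1})(y-v_{cyl})=\Oo(e^{-\kappa't})$ for each $\kappa'<\kappa$, and Lemma \ref{decay} applies.

\medskip\noindent{\it Case 2: $\sigma\in\Z$ and $\mu\ge3$.}
The equation $\mathcal N(y)=0$ is a variational ODE, and hence a Hamiltonian system for $Z=(y,\dot y,\dots,y^{(2\sigma-1)})$. Call its Hamiltonian $\mathsf H$. Our curve $Z(t)$ is bounded and solves this system up to $\Oo(e^{-\kappa t})$, so $\mathsf H(Z(t))$ converges at that rate.

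For $\epsilon<v_{cyl}$, Theorem B shows that $1$ is the only Floquet multiplier of $v_\epsilon$ on the unit circle. Its generalized eigenspace is spanned by $\dot v_\epsilon$ and $\partial_\epsilon v_\epsilon$. For a symplectic matrix this eigenspace is symplectic, so $\frac{d}{d\epsilon}\mathsf H(v_\epsilon)\ne0$. Each energy level therefore contains at most one nonconstant Delaunay orbit. The limit set of $Z$ is connected, so it is a single orbit.

If this orbit is nonconstant, take a transversal to it with coordinates $(\mathsf H,\zeta)$, where $\zeta=0$ on the orbit. The successive crossings, at times $t_j$, satisfy
$$\zeta_{j+1}=A\zeta_j+\Oo(|\zeta_j|^2+e^{-\kappa t_j}),\qquad\zeta_j\to0,$$
where $A$ has no eigenvalue on the unit circle. Let $D_j=\sup_{i\ge j}|\zeta_i|$. Variation of constants gives $D_{j+N}\le C(q^ND_j+D_j^2+e^{-\kappa t_j})$ for some $q<1$, so $D_j$ decays exponentially. The return times then converge exponentially to the period. Thus $y=v_*+\Oo(e^{-\alpha t})$ for some Delaunay solution $v_*$ and some $\alpha>0$.

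If the orbit is $v_{cyl}$, split the displacement of $Z$ into its central part $\zeta_c$ and its hyperbolic part $\zeta$. The central plane is symplectic and the linearized flow rotates it, so the Hessian of $\mathsf H$ is definite on it. The estimate for $\mathsf H$ gives $|\zeta_c|^2\le C(|\zeta|^2+e^{-\kappa t})$. So $\zeta$ solves a hyperbolic linear system up to $\Oo(|\zeta|^2+e^{-\kappa t})$, and we reach the same conclusion.

In both situations $(P-pv_*^{p-1})(y-v_*)=\Oo(e^{-2\alpha t}+e^{-\kappa t})$. The linearized equation already has two solutions of subexponential growth. By Proposition \ref{gap} there is thus $\beta\in(1,\kappa)$ such that no Floquet exponent has real part in $[-\beta,0)$. Variation of constants now improves $\alpha$ to $\min\{2\alpha,\beta\}$. Finitely many repetitions complete the proof.
\end{proof}

\section{Refined asymptotics}\label{refined}

We first prove two lemmas which hold for every $\sigma\in(0,n/2)$. In both we are given measurable functions on $\R$ such that
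\begin{equation}\label{setting}
V\simeq1,\qquad\psi_\pm\simeq e^{\pm t},\qquad K_1*(V\psi_\pm)=(1+o(1))\psi_\pm\quad\text{as }t\to\infty .
\end{equation}
Define
$$M(t,s)=\frac{K_1(t-s)V(s)\psi_-(s)}{(K_1*(V\psi_-))(t)}\simeq K_1(t-s)e^{t-s},\qquad Mf(t)=\int M(t,s)f(s)\,ds .$$
Each $M(t,\cdot)$ is a probability density.

\begin{lemma}\label{high}
There is $\epsilon>0$ with the following property. If $1\le\beta\le2+\epsilon$, and $r\ge0$ is bounded with $r=\Oo(e^{-t})$ and $r\le K_2*(Vr)+\Oo(e^{-\beta t})$, then $r=\Oo(e^{-\beta t})$.
\end{lemma}

\begin{proof}
Let $\Psi_\beta=e^{-(\beta-1)t}\psi_-$ and $\rho=e^{|t|}K_2/K_1$. By \eqref{Kmono} we have $\rho<1$, and
$$\frac{K_2*(V\Psi_\beta)}{\Psi_\beta}(t)\le(1+o(1))\int M(t,s)\,\rho(t-s)\,e^{\epsilon|t-s|}\,ds .$$
For $\epsilon=0$ the integral is at most $1-c$, uniformly in $t$, and this persists for small $\epsilon$. So $K_2*(V\Psi_\beta)\le(1-c)\Psi_\beta$ on some half-line $[t_1,\infty)$.

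For large $B$, the function $k=(r-B\Psi_\beta)_+$ vanishes for $t\le t_1$ and satisfies $k\le K_2*(Vk)$. Also $k\le C\Psi_1$. Iterating gives $k\le C(1-c)^j\Psi_1$ for all $j$, so $k=0$.
\end{proof}

\begin{lemma}\label{renewal}
Let $0<\alpha<\mu$. If $f$ is bounded and $f-Mf=\Oo(e^{-\alpha t})$, then $f=f_\infty+\Oo(e^{-\epsilon t})$ for some constant $f_\infty$ and some $\epsilon>0$.
\end{lemma}

\begin{proof}
Let $\Lambda=\psi_+/\psi_-\simeq e^{2t}$. With respect to $M(t,s)\,ds$, the ratio $\Lambda(s)/\Lambda(t)$ has mean $1+o(1)$, and it exceeds $2$ with probability at least $c$. Put $U=\Lambda^{-\alpha/2}\simeq e^{-\alpha t}$. Comparing $x^{1/2}$ and $x^{-\alpha/2}$ with their tangent lines at $1$, we find $t_1$ such that
$$M\Lambda^{1/2}\le(1-c)\Lambda^{1/2},\qquad MU\ge(1+c)U\qquad\text{on }[t_1,\infty).$$

For $\tau\ge t_1$ let $M_\tau$ be $M$ with the integration restricted to $s\ge\tau$. The first inequality gives $M_\tau^j1\to0$ on $[\tau,\infty)$. We thus have a minimum principle: a bounded function with $k\ge M_\tau k$ on $[\tau,\infty)$ is nonnegative there.

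Let $\Omega(t)$ be the oscillation of $f$ on $[t,\infty)$. Fix $t\ge t_1$ and $N\ge1$, and put $\tau=t+N$. One of the two functions $f-\inf_{[t,\infty)}f$ and $\sup_{[t,\infty)}f-f$ has integral at least $\Omega(t)/2$ over $[\tau-1,\tau]$. Call it $k$. Then $k\ge0$ on $[t,\infty)$, and $k(s)\ge-\Omega(s)$ for $s<t$. For a large fixed $B$ we have $k-BU\ge M(k-BU)$ on $[t_1,\infty)$.

For $x\ge\tau$ the bounds on $K_1$ give $1-M_\tau1(x)\simeq e^{-\mu(x-\tau)}$ and
$$\int_{-\infty}^\tau M(x,s)(k-BU)(s)\,ds\ge\lambda\,\bigl(1-M_\tau1(x)\bigr),$$
where
$$\lambda=c\,\Omega(t)-C\int_{-\infty}^te^{-\mu(\tau-s)}\Omega(s)\,ds-Ce^{-\alpha\tau}.$$
Here $c\in(0,1)$ and $C$ do not depend on $t$ or $N$. The minimum principle applied to $k-BU-\lambda$ shows that $k\ge\lambda$ on $[\tau,\infty)$. Therefore
$$\Omega(t+N)\le(1-c)\Omega(t)+Ce^{-\mu N}\int_{-\infty}^te^{-\mu(t-s)}\Omega(s)\,ds+Ce^{-\alpha t}.$$
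Choose $N$ with $2Ce^{-\mu N}/\mu\le c/2$. Then choose $0<\epsilon\le\min\{\alpha,\mu/2\}$ with $e^{-\epsilon N}\ge1-c/4$. Induction in steps of length $N$ gives $\Omega(t)\le C'e^{-\epsilon t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{angular}]
Fix $0<\alpha<\min\{1,\mu,\nu-1\}$ and a large $t_0$. For $t\ge t_0$ let $V=p\bar v^{p-1}$ and $\psi_\pm=e^{\pm t}(\mu\bar v\pm\dot{\bar v})$. For $t<t_0$ let $V=1$ and $\psi_\pm=e^{\pm t}$. By \eqref{strict}, $\psi_\pm\simeq e^{\pm t}$. By \eqref{average},
$$\nu\bar F\pm\dot{\bar F}=Ve^{\mp t}\psi_\pm+\Oo(e^{-\alpha t}).$$
So \eqref{intertwine} gives $K_1*(V\psi_\pm)=(1+\Oo(e^{-\alpha t}))\psi_\pm$, and \eqref{setting} holds.

The function $\varphi=v-\bar v$ is $\Oo(e^{-t})$. By \eqref{average} it satisfies $\varphi=\G(V\varphi+R)$, where $R$ is bounded, has zero spherical means, and is $\Oo(e^{-(1+\alpha)t})$. Write
$$\varphi=\psi_-(t)\sum_{i=1}^nf_i(t)\,\theta_i+\varphi^\perp,$$
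where $\varphi^\perp$ contains the harmonics of degree at least two.

Each $f_i$ is bounded, and $f_i=Mf_i+\Oo(e^{-\alpha t})$ because $\alpha<\mu$. By Lemma \ref{renewal}, $f_i=a_i+\Oo(e^{-\epsilon t})$. By \eqref{L2bound}, Lemma \ref{high} applies to $r=\|\varphi^\perp\|_{L^2(\Ss^{n-1})}$ and gives $r=\Oo(e^{-(1+\alpha)t})$. Interpolation completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) follows from Theorems \ref{angular} and \ref{radial}. We may assume that $\beta\le2$.

For part (ii), Taylor expansion of \eqref{deformed} gives
\begin{equation}\label{taylor}
v_{*,a}=v_*+e^{-t}\langle\theta,a\rangle(\mu v_*-\dot v_*)+\Oo(e^{-2t}).
\end{equation}
Extend $v_{*,a}$ to the whole cylinder by Lemma \ref{extension}. Put $w=v-v_{*,a}$ and $V=pv_*^{p-1}$. By (i), $w=\Oo(e^{-\beta t})$. Both $v$ and $v_{*,a}$ are within $\Oo(e^{-t})$ of $v_*$, so
$$w=\G(Vw+R),\qquad R\in\Cb,\qquad R=\Oo(e^{-(1+\beta)t}+e^{-\nu t}).$$

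The functions in \eqref{psi} satisfy \eqref{setting}; let $\epsilon$ be given by Lemma \ref{high}. By hypothesis $\nu>2$, and we can fix admissible weights larger than $2$ for $\ell=0$ and $\ell=1$. Choose $\kappa>2$ smaller than both weights and smaller than each of $1+\beta$, $\nu$, $\mu+2$ and $2+\epsilon$.

The components of $w$ of degree $\ell\le1$ satisfy $(P_\ell-V)w_\ell=\Oo(e^{-\kappa t})$. Since $\beta>1$, Lemma \ref{decay} applies to them. The remaining part of $w$ is controlled by \eqref{L2bound} and Lemma \ref{high}. Thus $w=\Oo(e^{-\beta't})$ for every $\beta'\in(2,\kappa)$, and \eqref{taylor} gives \eqref{expansion} with $\beta=2$.

Finally, for $\theta\perp a$ we have
$$v_{*,a}-v_*=-\tfrac12|a|^2e^{-2t}(\mu v_*-\dot v_*)+\Oo(e^{-4t}).$$
By \eqref{psi}, $\mu v_*-\dot v_*\ge c>0$. So the exponent $2$ cannot be increased when $a\ne0$.
\end{proof}

\end{document}
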